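# A short proof of cutoff for density dependent Markov jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Brightwell and Luczak proved that a density dependent Markov chain, started in the basin of a stable fixed point, reaches quasi-equilibrium with cutoff in a window of constant width. We give a short, self-contained proof of their theorem, including their rates on both sides of the window. The proof consists of three generator computations, combined with Dynkin's formula and Gronwall's inequality.

## 1. The theorem

Let $S\subseteq\mathbb R^d$ be closed and let $\mathcal J\subset\mathbb Z^d$ be finite. For each $N\ge1$, let $(X_t)$ be a Markov chain on $\mathbb Z^d\cap NS$ with generator
$$
Lf(z)=\sum_{J\in\mathcal J}N r_J(z/N)\,\nabla_Jf(z),\qquad \nabla_Jf(z)=f(z+J)-f(z).
$$
Its drift is $F=\sum_J J\,r_J$. The assumptions are those of [1].

* **(A1)** Each $r_J:S\to[0,\infty)$ is continuously differentiable, that is, the restriction of a $C^1$ function on a neighbourhood of $S$.
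* **(A2)** Every vector in $\mathbb Z^d$ is a sum of elements of $\mathcal J$.
* **(A3)** There is an interior point $c$ of $S$ with $F(c)=0$ and $r_J(c)>0$ for all $J$. All eigenvalues of $A=DF(c)$ have real part less than $-\rho$, where $\rho>0$.

Fix any inner product $\langle\cdot,\cdot\rangle$ on $\mathbb R^d$, with norm $\|\cdot\|$ and balls $B_r=\{x:\|x-c\|\le r\}$, and any $\delta,r_0>0$, such that $B_\delta\subseteq S$ and
$$
r_J(x)\ge r_0,\qquad \langle x-y,\,F(x)-F(y)\rangle\le-\rho\|x-y\|^2\qquad(x,y\in B_\delta,\ J\in\mathcal J). \tag{1}
$$

Such a choice exists by Lyapunov's classical construction. Put
$$
\langle u,v\rangle=\int_0^\infty e^{2\rho t}\,(e^{tA}u)\cdot(e^{tA}v)\,dt .
$$
Integrating the derivative of $e^{2\rho t}|e^{tA}v|^2$, where $|\cdot|$ is the Euclidean norm, gives $2\langle v,Av\rangle+2\rho\|v\|^2=-|v|^2$. Hence $\langle v,DF(x)v\rangle\le-\rho\|v\|^2$ for all $v$ and all $x$ near $c$. Integrating along segments gives (1) for small $\delta$.

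The norm $\|\cdot\|_M$ and the radii $\delta\le\delta_1$ of [1] are chosen so that (1) holds, so they are all covered.

The *truncated chain* is the chain on the finite set $\mathbb Z^d\cap NB_\delta$ obtained by suppressing all jumps out of that set. Let $\pi=\pi^{N,\delta}$ be any stationary distribution of it.

Let $y_x$ be the solution of $\dot y=F(y)$ with $y_x(0)=x$. The *basin* $\mathcal B$ is the set of $x$ for which $y_x$ stays in $S$ and tends to $c$. Define
$$
t_N(x)=\inf\{t>0:\|y_x(t)-c\|=N^{-1/2}\},\qquad
d_N(x,t)=d_{TV}\big(\mathcal L(X_t\mid X_0=Nx),\,\pi\big).
$$

**Theorem.** *Assume (A1)–(A3), and fix a norm and a radius $\delta$ as in (1).*

**(i)** *There is $\theta>0$, independent of $N$, such that*
$$
\pi\{z:\|z-Nc\|\ge m\}\le e^{1-\theta m^2/N}\qquad(m\ge0).
$$

**(ii)** *Let $K\subset\mathcal B\setminus\{c\}$ be compact. Then $\inf_{x\in K}t_N(x)\to\infty$. Moreover, there are $C,k>0$ such that, for all large $N$ and all $x\in K\cap N^{-1}\mathbb Z^d$,*
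$$
d_N(x,\,t_N(x)-s)\ \ge\ 1-C\exp(-ke^{2\rho s})\qquad(0\le s\le t_N(x)), \tag{2}
$$
$$
d_N(x,\,t_N(x)+s)\ \le\ C\big(e^{-\rho s}+N^{-1/2}+se^{-kN}\big)\qquad(s\ge0). \tag{3}
$$

This contains the main theorem of [1], which is Theorem 1.2 there. Indeed, given $\epsilon>0$, choose first $s=s(\epsilon)$ and then $N$ large. Then (2) and (3) give
$$
d_N(x,t_N(x)-s)>1-\epsilon,\qquad d_N(x,t_N(x)+s)<\epsilon,
$$
uniformly over starting points in $K$. This is cutoff at $t_N(x)$ with window width $1$. Since $e<4d$, part (i) implies the concentration bound $4d\exp\{-m^2/(Nb_1+mb_2)\}$ of [1], with $b_1=1/\theta$ and any $b_2>0$.

Inequalities (2) and (3) also contain the rates of [1, Section 4], and the persistence of quasi-equilibrium for exponentially long times [1, Remark 4.5].

## 2. Earlier work and what is new

The theorem is due to Barbour, Brightwell and Luczak [1]. Earlier, Barbour and Pollett [2] proved closeness to quasi-equilibrium after a polynomial time, and [3] proved cutoff in examples that admit contractive couplings. To my knowledge, [1] contains the only previous proof of the general result. Goenka and Prodromidis [4] recently found the cutoff profile for a family of urn models, and their local coupling step adapts [1, Proposition 3.10].

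What is new here is the proof. As in [1], we show that the chain is concentrated, that two copies approach each other, and that nearby starting points give nearby laws. We also take from [1] the synchronous coupling and the device of freezing the rates outside a ball. The three long arguments of [1] are replaced as follows.

1. **Concentration comes from one Lyapunov function.** In [1], concentration about the mean is deduced from a contractive coupling and a general martingale inequality (Theorems 3.3, 3.5 and 3.8). Separate arguments treat exit times, the stationary law, the position of the mean and distant starting points (Proposition 3.6, Theorem 3.9, Lemma 4.1 and Theorem 4.4). Lemma 1 below replaces all of these by one inequality for $\exp\{\alpha(t)\|z-Ny_x(t)\|^2/N\}$. Exponential Lyapunov functions centred at the fixed point are standard; see for example [5]. Here the centre follows the ODE, and the weight $\alpha(t)$ absorbs the expansion of the flow far from $c$.

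2. **No coalescing coupling is needed.** The synchronous coupling is only shown to contract above a constant distance. This is described in [1] as a major difficulty, and is overcome by a multi-stage coupling (Lemma 3.7). Since we do not derive concentration from contraction, an additive constant in the distance is harmless. It costs only $O(N^{-1/2})$ in total variation (Lemma 3).

3. **Smoothing comes from a maximum principle.** Proposition 3.10 of [1] uses a coupling with three colours of jumps, followed by a recursion over time scales. As noted there, it can also be deduced from [5]. Lemma 2 obtains the estimate we need in a few lines. It is a lattice version of S. Bernstein's classical method for gradient bounds, whose semigroup form is the reverse local Poincaré inequality of Bakry–Émery theory [6, Section 4.7].

No result from the references is used below.

## 3. Preliminaries

Fix $K$ and put $\eta=\delta/3$. The letter $C$ denotes a constant that may change from line to line. It may depend on the model, the choices in (1) and $K$, but not on $N$, the time or the starting point. If $X$ explodes we send it to a cemetery state. This plays no role, because all our estimates for $X$ are made before it leaves a bounded set.

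**The flow.** By (1), $\|y_x(t)-c\|\le e^{-\rho t}\|x-c\|$ for $x\in B_\eta$. So $K_+=K\cup B_\eta$ is a compact subset of $\mathcal B$. The sets $\{x\in K_+:\|y_x(n)-c\|<\eta\}$, $n\ge1$, form an increasing, relatively open cover of $K_+$. Hence there is $T$ such that
$$
y_x(t)\in B_\eta\qquad(x\in K_+,\ t\ge T).
$$
In particular, the trajectories from $K_+$ are uniformly bounded. Choose a compact set $Q\subseteq S$ containing $B_\delta$ and every point of $S$ within distance $\eta$ of these trajectories. Let $\ell$ be a Lipschitz constant for $F$ on $Q$.

For $x\in K$, the logarithmic derivative of $\|y_x(t)-c\|$ always lies in $[-\ell,\ell]$, and by (1) it is at most $-\rho$ after time $T$. Therefore, for $s,t\ge0$,
$$
\|y_x(t)-c\|\ge e^{-\ell t}\|x-c\|,\qquad
\|y_x(t+s)-c\|\le e^{(\ell+\rho)T}e^{-\rho s}\|y_x(t)-c\| .
$$
For large $N$, the time $t_N=t_N(x)$ is finite for every $x\in K$. The first inequality shows that $\inf_Kt_N\to\infty$. The second gives
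$$
e^{\rho s}\ \le\ C\sqrt N\,\|y_x(t_N-s)-c\|\ \le\ C\sqrt N\qquad(0\le s\le t_N). \tag{4}
$$

**Dynkin's formula.** Let $Z$ be a lattice chain with bounded jumps, generator $G$ and a fixed starting point. Let $\tau$ be a stopping time before which $Z$ stays in a finite set. Let $V(t,z)\ge0$ be continuous and piecewise $C^1$ in $t$, and write $V_t=V(t,Z_t)$. Suppose that, for constants $b,\lambda\ge0$,
$$
(\partial_t+G)V\le b-\lambda V\quad\text{at }(t,Z_t),\text{ for almost all }t<\tau .
$$
Then Dynkin's formula, applied to $e^{\lambda t}V$ at time $t\wedge\tau$, gives
$$
\mathbb E\,V_{t\wedge\tau}\le V_0+bt\qquad\text{if }\lambda=0, \tag{5}
$$
$$
\mathbb E[V_t;\ \tau>t]\le e^{-\lambda t}V_0+(1-e^{-\lambda t})\,b/\lambda\qquad\text{if }\lambda>0. \tag{6}
$$

## 4. Concentration

**Lemma 1.** *There is $\theta>0$ such that the following holds for all $N$. Let $X_0=Nx$ with $x\in K_+$, and put $\tau=\inf\{t:\|X_t-Ny_x(t)\|\ge\eta N\}$. Then, for all $t\ge0$,*
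$$
\mathbb P(\tau\le t)\le\varepsilon_N(t):=(1+\rho t)\,e^{-\theta\eta^2N}, \tag{7}
$$
$$
\mathbb E\big[e^{\theta\|X_t-Ny_x(t)\|^2/N};\ \tau>t\big]\le e . \tag{8}
$$
*Moreover,*
$$
\sum_z\pi(z)\,e^{\theta\|z-Nc\|^2/N}\le e. \tag{9}
$$

*Proof.* For a constant $\alpha_0\in(0,1]$ to be chosen, put
$$
\alpha(t)=\alpha_0e^{-2(\ell+\rho)(t\wedge T)},\qquad w=z/N-y_x(t),\qquad U(t,z)=\alpha(t)N\|w\|^2,
$$
and let $\theta=\alpha(T)=\min_t\alpha(t)$.

Suppose that $z/N\in Q$. The increments
$$
\nabla_JU=\alpha\,\big(2\langle w,J\rangle+\|J\|^2/N\big)
$$
satisfy $|\nabla_JU|\le C$ and $N(\nabla_JU)^2\le C\alpha_0(1+U)$, with $C$ independent of $\alpha_0$. The functions $r_J$ are bounded on $Q$, and $e^a-1\le a+Ca^2$ on any bounded interval. Hence
$$
\begin{aligned}
e^{-U}(\partial_t+L)e^U
&=\partial_tU+\sum_JNr_J(z/N)\big(e^{\nabla_JU}-1\big)\\
&\le\frac{\alpha'}{\alpha}\,U+2\alpha N\big\langle w,\,F(z/N)-F(y_x(t))\big\rangle+C_0\alpha_0(1+U),
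\end{aligned}
$$
where $C_0$ does not depend on $\alpha_0$. Choose $\alpha_0=\min(1,\rho/C_0)$.

If $t<T$, the first two terms on the right sum to at most $-2(\ell+\rho)U+2\ell U=-2\rho U$. If $t>T$ and $z/N\in B_\delta$, then $\alpha'=0$, and by (1) they again sum to at most $-2\rho U$. In both cases,
$$
(\partial_t+L)e^U\ \le\ \rho\,(1-U)e^U\ \le\ \rho\min\{1,\ e-e^U\}. \tag{10}
$$
The last step uses $1-U\le e^{-U}$ and $2-U\le e^{1-U}$.

One of the two cases applies to $(t,X_t)$ whenever $t<\tau$ and $t\ne T$. Also $U(0,X_0)=0$, and $U(\tau,X_\tau)\ge\theta\eta^2N$ if $\tau<\infty$. Take $V=e^U$. Then (5) with $b=\rho$, followed by Markov's inequality, gives (7). Similarly, (6) with $\lambda=\rho$ and $b=\rho e$ gives (8).

For (9), apply (10) with $x=c$ and $t>T$. It shows that $V(z)=e^{\theta\|z-Nc\|^2/N}$ satisfies $LV\le\rho(e-V)$ on $\mathbb Z^d\cap NB_\delta$. Every jump out of this set increases $V$, so the generator $L^\delta$ of the truncated chain satisfies $L^\delta V\le LV$. By stationarity,
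$$
0=\pi(L^\delta V)\le\rho\,\big(e-\pi(V)\big).\qquad\square
$$

## 5. Smoothing

To avoid boundary effects, we extend the rates from the ball to the whole lattice. Let $\Pi$ be the nearest-point projection onto $B_\delta$ for the norm $\|\cdot\|$, and put
$$
q_J(z)=Nr_J\big(\Pi(z/N)\big),\qquad \widehat L=\sum_Jq_J\nabla_J .
$$
Since $\Pi$ is $1$-Lipschitz,
$$
q_J(z)\ge Nr_0,\qquad \sum_J|q_J(z)-q_J(z')|\le C\|z-z'\|\qquad(z,z'\in\mathbb Z^d). \tag{11}
$$
For each $N$, the operator $\widehat L$ is bounded on $\ell^\infty(\mathbb Z^d)$. It generates the *extended chain*, with semigroup $\widehat P_t=e^{t\widehat L}$.

**Lemma 2.** *For all $f:\mathbb Z^d\to[0,1]$ and all $z,z'\in\mathbb Z^d$,*
$$
|\widehat P_1f(z)-\widehat P_1f(z')|\le CN^{-1/2}\|z-z'\| .
$$

*Proof.* Put $u_t=\widehat P_tf$ and $\mathcal D=\partial_t-\widehat L$, so that $\mathcal Du=0$. Define
$$
g(t)=\max_J\,\sup_z|\nabla_Ju_t(z)|,\qquad h(t)=Nr_0\,t\,g(t)^2 .
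$$
Direct expansion gives two identities, the first of which holds for any function $v$:
$$
\mathcal D(v^2)=2v\,\mathcal Dv-\sum_{I\in\mathcal J}q_I(\nabla_Iv)^2,\qquad
\mathcal D(\nabla_Ju)(z)=\sum_{I\in\mathcal J}(\nabla_Jq_I)(z)\,(\nabla_Iu)(z+J).
$$
By (11), $\sum_I|\nabla_Jq_I|\le\Lambda$ for a constant $\Lambda$ independent of $N$ and $J$. Hence, for each $J$,
$$
\mathcal D(u^2)\le-Nr_0(\nabla_Ju)^2,\qquad \mathcal D\big((\nabla_Ju)^2\big)\le2\Lambda g^2 .
$$
Now consider
$$
W_t=u_t^2+Nr_0\,t\,(\nabla_Ju_t)^2 .
$$
Differentiating the factor $t$ produces $Nr_0(\nabla_Ju)^2$, which is cancelled by the bound on $\mathcal D(u^2)$. So $\mathcal DW\le2\Lambda h$, and Duhamel's formula gives
$$
W_t=\widehat P_t(f^2)+\int_0^t\widehat P_{t-s}(\mathcal DW)_s\,ds\ \le\ 1+2\Lambda\int_0^th(s)\,ds .
$$
Taking the supremum over $z$ and $J$ yields $h(t)\le1+2\Lambda\int_0^th(s)\,ds$. By Gronwall's inequality $h(1)\le e^{2\Lambda}$, that is,
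$$
g(1)\le e^{\Lambda}(Nr_0)^{-1/2}.
$$
Finally, (A2) applied to the $2d$ signed coordinate vectors shows that $z'-z$ is a sum of at most $C\|z-z'\|$ elements of $\mathcal J$. Summing the increments of $u_1$ along this path proves the lemma. $\square$

## 6. Contraction

Let $P_t$ and $P^\delta_t$ be the transition kernels of the original chain and the truncated chain. From now on, assume that $\eta N\ge\max_J\|J\|$.

**Lemma 3.** *For all $z_0,z_0'\in\mathbb Z^d\cap NB_\eta$ and all $s\ge0$,*
$$
d_{TV}\big(P_{s+1}(z_0,\cdot),\,P^\delta_{s+1}(z_0',\cdot)\big)\le CN^{-1/2}\big(e^{-\rho s}\|z_0-z_0'\|+1\big)+4\varepsilon_N(s+1).
$$

*Proof.* The original, truncated and extended chains have the same jump rates at every lattice point of $NB_{2\eta}$. From a common starting point in $NB_\eta$, they can therefore be run together until they leave $NB_{2\eta}$. The flow preserves $B_\eta$, so by (7) this exit occurs by time $t$ with probability at most $\varepsilon_N(t)$. We may thus replace both kernels in the statement by $\widehat P_{s+1}$, at a cost of $2\varepsilon_N(s+1)$.

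Couple two extended chains $Z,Z'$, started at $z_0,z_0'$, synchronously. From $(z,z')$, both jump by $J$ at rate $\min(q_J(z),q_J(z'))$, and the one with the larger rate jumps by $J$ alone at rate $|q_J(z)-q_J(z')|$. Let $G$ be the generator of the pair, and let $\sigma$ be the first time that either chain leaves $NB_{2\eta}$. Then $\mathbb P(\sigma\le s)\le2\varepsilon_N(s)$.

Put $v=z-z'$ and $H(z,z')=(1+\|v\|^2)^{1/2}$. For $z,z'\in NB_{2\eta}$, (1) and (11) give
$$
\begin{aligned}
G(H^2)&=2N\big\langle v,\,F(z/N)-F(z'/N)\big\rangle+\sum_J|q_J(z)-q_J(z')|\,\|J\|^2\\
&\le-2\rho\|v\|^2+C\|v\|\ \le\ -2\rho H^2+CH .
\end{aligned}
$$
Since $2a(b-a)\le b^2-a^2$, we have $2H\,GH\le G(H^2)$. Thus $GH\le C-\rho H$, and (6) gives
$$
\mathbb E\big[\|Z_s-Z_s'\|;\ \sigma>s\big]\le e^{-\rho s}\|z_0-z_0'\|+C .
$$
For any $f:\mathbb Z^d\to[0,1]$, Lemma 2 now yields
$$
\begin{aligned}
|\widehat P_{s+1}f(z_0)-\widehat P_{s+1}f(z_0')|
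&\le\mathbb E\,|\widehat P_1f(Z_s)-\widehat P_1f(Z_s')|\\
&\le CN^{-1/2}\big(e^{-\rho s}\|z_0-z_0'\|+1\big)+2\varepsilon_N(s).
\end{aligned}
$$
Taking the supremum over $f$ completes the proof. $\square$

## 7. Proof of the theorem

Part (i) follows from (9), for any one choice of $K$, and Markov's inequality.

For part (ii), we showed in Section 3 that $\inf_Kt_N\to\infty$. Let $N$ be large, let $X_0=Nx$ with $x\in K$, and write $t_N=t_N(x)$. Let $\theta$ and $\tau$ be as in Lemma 1. By (4), $1+\rho t_N\le e^{\rho t_N}\le C\sqrt N$, and so
$$
\mathbb P(\tau\le t_N)\le\varepsilon_N(t_N)\le Ce^{-\theta\eta^2N/2}. \tag{12}
$$

**Lower bound.** Let $0\le s\le t_N$, and put
$$
t=t_N-s,\qquad m=\tfrac12N\|y_x(t)-c\|,\qquad \Gamma=\{z:\|z-Nc\|<m\}.
$$
If $X_t\in\Gamma$, then $\|X_t-Ny_x(t)\|>m$. So Markov's inequality, applied to (8) and (9), together with (12) gives
$$
d_N(x,t)\ \ge\ \pi(\Gamma)-\mathbb P(X_t\in\Gamma)\ \ge\ 1-2e^{1-\theta m^2/N}-Ce^{-\theta\eta^2N/2}.
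$$
By (4), both $m^2/N$ and $N$ are at least $e^{2\rho s}/C$. This proves (2).

**Upper bound.** Let $Y\sim\pi$ be independent of $X$, and put
$$
R=\|X_{t_N}-Nc\|+\|Y-Nc\|,\qquad \Omega=\{\tau>t_N,\ R\le\eta N\}.
$$
Since $\|Ny_x(t_N)-Nc\|=\sqrt N$, the bounds (8) and (9) give
$$
\mathbb E[R;\ \tau>t_N]\le C\sqrt N .
$$
By Markov's inequality and (12), it follows that $\mathbb P(\Omega^c)\le CN^{-1/2}$.

On $\Omega$, both $X_{t_N}$ and $Y$ lie in $NB_\eta$, and $\|X_{t_N}-Y\|\le R$. Using the Markov property, the stationarity of $\pi$, the convexity of total variation and then Lemma 3, we obtain for $s\ge0$
$$
\begin{aligned}
d_N(x,t_N+s+1)
&\le\mathbb E\,d_{TV}\big(P_{s+1}(X_{t_N},\cdot),\,P^\delta_{s+1}(Y,\cdot)\big)\\
&\le\mathbb P(\Omega^c)+CN^{-1/2}\big(e^{-\rho s}\,\mathbb E[R;\Omega]+1\big)+4\varepsilon_N(s+1)\\
&\le C\big(e^{-\rho s}+N^{-1/2}+(s+1)e^{-\theta\eta^2N}\big).
\end{aligned}
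$$
Replacing $s+1$ by $s$ proves (3) for $s\ge1$. For $0\le s<1$, (3) is trivial once $C\ge e^\rho$. $\square$
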